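\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{innerass}{Assumption}
\newenvironment{assumption}[1]
  {\renewcommand\theinnerass{#1}\innerass}{\endinnerass}
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IH}{\mathcal{I}_H}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\skewer}{\mathrm{skewer}}

\title{Branching Interval Partition Diffusions:\\
A Short Proof of Continuity and the Strong Markov Property}
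\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buckland proved that marking the jumps of a spectrally positive L\'evy process
with excursions of a suitable diffusion, and reading the marks level by level,
yields a continuous Markov process of interval partitions. We give a short proof
of this theorem. Continuity follows from a first moment bound on the number of
large blocks, and the Markov property from cutting out one family of descendants
at a time. Exit and regular boundaries are treated together. We also find that no
modification of the process is needed, and that the strong Markov property holds
without extra hypotheses.
\end{abstract}

{\small\noindent
\textbf{\textit{Keywords:}} interval partition; branching process; Ray--Knight
theorem; diffusion; L\'evy process\\
\textbf{\textit{MSC2020 subject classification:}} Primary 60J25, 60J60, 60J80;
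Secondary 60G51, 60G55}

\section{Introduction}

In a homogeneous binary Crump--Mode--Jagers population \cite{Jagers}, an individual
lives for a random time, has single children at a constant rate, and may carry a
characteristic that changes with its age. Forman, Pal, Rizzolo and Winkel
\cite{FPRW} took the birth rate to be infinite and the characteristics to be
excursions of a self-similar diffusion. By placing the characteristics of the
living individuals side by side, they obtained diffusions whose states are interval
partitions. Buckland \cite{B} removed the assumption of self-similarity. The purpose
of this paper is to give a short proof of his main theorem.

\begin{definition}[Interval partitions]
An \emph{interval partition} $\beta$ is a possibly empty family of disjoint open
subintervals of some $[0,\|\beta\|]$ whose union has full Lebesgue measure. Its
members $U$ are called \emph{blocks} and have lengths $|U|$. The set of interval
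partitions is $\IH$. For summable numbers $x_i\ge0$ indexed by a countable totally
ordered set $I$, we write $[x_i]_{i\in I}$ for the partition whose block lengths,
from left to right, are the non-zero $x_i$.
\end{definition}

Two observations drive the proof. First, each block evolves continuously, so the
partition does too once the small blocks are negligible uniformly in time. For this
it is enough to count blocks crudely, and no estimate of increments is required.
Second, the families descending from the individuals alive at a given time are
conditionally independent as soon as each one has the right law given all the rest.
This can be checked with just two stopping times.

\subsection{Construction of the scaffolding and the skewer process}

A \emph{spindle} is a continuous function $f:\R\to[0,\infty)$ that is positive
exactly on a bounded interval $(0,\zeta(f))$. We call $\zeta(f)$ its lifetime and
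$A(f)=\max f$ its amplitude. Let $\nu$ be a $\sigma$-finite measure on spindles with
\begin{equation}\label{eq:levy}
\nu(\zeta\wedge\zeta^2)<\infty,
\end{equation}
where we write $\nu(F)$ for $\int F\,d\nu$. Let $\bN=\sum\delta_{(t,f_t)}$ be a
Poisson random measure with intensity $\Leb\otimes\nu$. The \emph{scaffolding} is the
compensated sum of lifetimes
\[
\bX_t=\lim_{\varepsilon\downarrow0}\Big(\sum_{u\le t:\,\zeta(f_u)>\varepsilon}
\zeta(f_u)-t\,\nu(\zeta;\zeta>\varepsilon)\Big).
\]
It is a centred spectrally positive L\'evy process with no Gaussian part. We refer
to an atom of $\bN$ by its time $t$, and define its \emph{width at level $y$} by
\[
w_t(y)=f_t(y-\bX_{t-}).
\]
This is positive exactly when $\bX_{t-}<y<\bX_t$, in which case we call $t$ a
\emph{crossing} of level $y$. The levels of $\bX$ are the times of the population.

\begin{definition}[Skewer]
Let $g$ be continuous and strictly increasing with $g(0)=0$. For $y\in\R$ and
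$0\le T<\infty$ we set
\[
\skewer(y,T)=[\,g(w_t(y))\,]_{t\le T},
\]
provided that these numbers are summable.
\end{definition}

This is the skewer in \cite[Definition 1.2]{B} of the spindles $g\circ f_t$,
stopped at time $T$.

\subsection{Main results}

Let $\bY$ be a diffusion on $E=[0,c)$, $c\le\infty$, or on $E=[0,c]$, $c<\infty$,
which is regular on $(0,c)$. Let $s$ be its scale function, with $s(0)=0$, and $M$
its speed measure on $E\setminus\{0\}$. From now on $\nu$ is the Pitman--Yor
excursion measure of $\bY$ (Section \ref{sec:PY}), and $g:E\to[0,\infty)$ is
continuous and strictly increasing with $g(0)=0$. Block lengths then follow the
diffusion $\mathbf{Z}=g(\bY)$, whose excursion measure is the image of $\nu$ under
$f\mapsto g\circ f$. We assume throughout the following conditions from \cite{B}.

\begin{assumption}{A}
(A1) $\int_0^x s\,dM<\infty$ and (A2) $M(E\setminus[0,x])<\infty$, for all
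$x\in(0,c)$. (A3) On $(0,c)$ the diffusion has locally bounded Borel drift $\mu$
and variance $\sigma^2>0$.
\end{assumption}

As in \cite[Section 1.3]{B}, under A3 the scale function and the density $m$ of $M$
on $(0,c)$ are given by
\begin{equation}\label{eq:sm}
s'(x)=\exp\Big(\int_x^b\frac{2\mu(v)}{\sigma^2(v)}\,dv\Big),\qquad
m(x)=\frac{2}{\sigma^2(x)s'(x)}.
\end{equation}
The choice of $b\in(0,c)$ only multiplies $\nu$ by a constant. Buckland considers
two classes of diffusions.

\begin{assumption}{B}
(B1) Condition \eqref{eq:levy} holds and $\nu(\zeta)=\infty$. (B2) $\sigma^2(x)=4x$.
(B3) $-2\alpha^+\le\mu\le-2\alpha^-$ on some $(0,b]$, where
$0<\alpha^-\le\alpha^+<1$. (B4) For some $q_0>\alpha^+$ and all $q<q_0$, the function
$g$ is $q$-H\"older on $[0,b)$.
\end{assumption}

\begin{assumption}{C}
(C1) $\sigma^2(x)=4x$. (C2) $2\eta^-\le\mu\le2\eta^+$ on some $(0,b]$, where
$0<\eta^-\le\eta^+<1$. (C3) $\int_{0+}g(v^{1/(1-\eta^-)})\,v^{-2}\,dv<\infty$.
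\end{assumption}

Our proof works under one condition that contains both.

\begin{assumption}{D}
(D1) $\sigma^2(x)=4x$. (D2) $-2\alpha\le\mu\le2\eta$ on some $(0,b]$, where
$\alpha,\eta>0$ and $\alpha+\eta<1$. (D3) $g(x)=O(x^q)$ as $x\downarrow0$, for some
$q>\alpha$.
\end{assumption}

If $\bX$ has unbounded variation, let $L$ be its local time at $0$. Otherwise let
$L_t$ be the number of its visits to $0$ during $(0,t]$. Put
$\tau^0(\lambda)=\inf\{t:L_t>\lambda\}$. We equip $\IH$ with the metric $d_H'$
recalled in Section \ref{sec:prelim}.

\begin{theorem}[Interval partition diffusions]\label{thm:main}
Under Assumption D, condition \eqref{eq:levy} holds and we have the following.
\begin{enumerate}[\rm(i)]
\item Almost surely, for all $T<\infty$ simultaneously, $y\mapsto\skewer(y,T)$ is
well defined and $d_H'$-continuous on $\R$.
\item Let $\lambda\ge0$ and $\beta^y=\skewer(y,\tau^0(\lambda))$, $y\ge0$. Let
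$(\mathcal F^y)$ be the usual augmentation of the natural filtration of $(\beta^y)$.
Then $(\beta^y)$ is a time-homogeneous strong Markov process: for every
$(\mathcal F^y)$-stopping time $S$, on $\{S<\infty\}$, the conditional law of
$(\beta^{S+z},z>0)$ given $\mathcal F^S$ is $\mathbb P_{\beta^S}$. Here
$\gamma\mapsto\mathbb P_\gamma$ is the kernel of Definition \ref{def:kernel}.
\end{enumerate}
\end{theorem}

The two main results of \cite{B} follow in a stronger form.

\begin{theorem}[Exit boundary; cf.\ {\cite[Theorem 1.5]{B}}]\label{thm:exit}
Suppose that B2, B3 and B4 hold. Then B1 holds, and $\bX$ has a local time that is
jointly continuous in time and level. For every $(0,\infty)$-valued random variable
$T$, the process $(\skewer(y,T),y\ge0)$ is a.s.\ continuous. For $T=\tau^0(\lambda)$,
$\lambda>0$, it is strongly Markovian.
\end{theorem}

\begin{theorem}[Regular boundary; cf.\ {\cite[Theorem 1.6]{B}}]\label{thm:regular}
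Under Assumption C, the scaffolding has bounded variation. For every
$(0,\infty)$-valued random variable $T$, the process $(\skewer(y,T),y\ge0)$ is a.s.\
continuous. If $T$ is the time of the $n$th return of $\bX$ to $0$, it is strongly
Markovian.
\end{theorem}

In the exit case, \cite{B} obtains a continuous modification, and proves the strong
Markov property under the further condition (B5) that $\liminf_{x\downarrow0}g(x)/x>0$
or $\limsup_{x\downarrow0}g(x)/x<\infty$. The redundancy of B1, and the strong Markov
property in the regular case, are conjectured there.

\subsection{Examples}

Assumption D also covers two cases that were left open in \cite[Section 1.3]{B}.

\begin{example}[Dimension zero]
Let $\sigma^2(x)=4x$, let $\mu=0$ near $0$, and let $g$ be H\"older near $0$ with any
positive exponent. Then Assumption D holds with $\alpha$ and $\eta$ small.
\end{example}

\begin{example}[Wright--Fisher diffusions]
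Let $\mathbf Z$ have drift $\gamma_2(1-z)-\gamma_1z$ and variance $z(1-z)$, where
$\gamma_1>0$ and $0\le\gamma_2<1/2$. Taking $g(x)=\sin^2(\sqrt x/2)$ gives
$\sigma^2(x)=4x$ and $\mu(x)=4\gamma_2+O(x)$. So Assumption D holds with
$\eta\in(2\gamma_2,1)$ and $\alpha$ small. The value $\gamma_2=0$ was the open case.
\end{example}

\subsection{Related work}

The coding of populations by spectrally positive L\'evy processes that is used here
is due to Lambert \cite{Lambert} and to Lambert and Uribe Bravo \cite{LUB}. Spindles
and the skewer come from \cite{Unif,FPRW}.

The closest work is \cite{B}. There, continuity is proved by the
Kolmogorov--\v{C}entsov criterion. The necessary moment bounds rest on the It\^o
excursion measure of $\bX$, its reversibility and its disintegration by crossing
width, on bounds for local times, and on comparison with squared Bessel processes.
The Markov property is obtained by adapting the excursion theory of \cite{FPRW}. Our
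proof of Theorem \ref{thm:main} uses none of these tools, and quotes no result from
\cite{B} or \cite{FPRW}. We do not revisit the supplementary results of \cite{B}, such
as those on other initial states.

We do borrow several ideas. Clades, the Markov property in the middle of a spindle,
and the passage from continuity in the initial state to the strong Markov property
are from \cite{FPRW}. The first passage coupling in Lemma \ref{lem:feller} is from
\cite[Section 4.6]{B}. Counts of large blocks, uniform in the level, were studied for
stable scaffolding in \cite{Unif}, by methods adapted from Khoshnevisan \cite{Kho}.
That paper finds exact asymptotics. We need only an upper bound, which we get by
iterating a first moment estimate in the manner of Khas'minskii \cite{Khas}. Lemma
\ref{lem:cross} is known \cite{Millar,PPR}, and we include a short proof. For joint
continuity of local time we verify a classical criterion, as is done in \cite{B}.

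\subsection{Structure of this paper}

Section \ref{sec:prelim} lists the standard facts that we use. Section
\ref{sec:scaffold} estimates the mean lifetime of a block and establishes two
properties of the scaffolding. Section \ref{sec:main} treats local time, continuity,
and the simple and strong Markov properties, in that order.

\section{Preliminaries}\label{sec:prelim}

A \emph{correspondence} between $\beta,\gamma\in\IH$ is a finite list of pairs
$(U_j,V_j)\in\beta\times\gamma$ that is strictly increasing, from left to right, in
both coordinates. The distance $d_H'(\beta,\gamma)$ is the infimum over
correspondences of
\[
\sum_j\big||U_j|-|V_j|\big|+\max\Big\{\|\beta\|-\sum_j|U_j|,\ \|\gamma\|-\sum_j|V_j|\Big\}.
\]
This metric is complete and separable \cite{Metrics}. By matching blocks with the same
index, over larger and larger finite sets of indices, we get
\begin{equation}\label{eq:l1}
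d_H'\big([x_i]_{i\in I},[x_i']_{i\in I}\big)\le\sum_{i\in I}|x_i-x_i'|.
\end{equation}

\subsection{Spectrally positive L\'evy processes}

We use the compensation formula and the strong Markov property for $\bN$, together
with the following facts from Bertoin's book \cite{Bertoin}.

\begin{enumerate}[(X1)]
\item The process $\bX$ is an oscillating martingale and takes negative values
immediately. The hitting times $R(a)=\inf\{t\ge0:\bX_t=-a\}$, $a\ge0$, are finite,
have stationary increments, and tend to $0$ as $a\downarrow0$
\cite[Section VII.1]{Bertoin}.

\item At an independent standard exponential time $\mathbf e$, the variable
$-\inf_{[0,\mathbf e]}\bX$ is exponential with some rate $\rho<\infty$, and is
independent of $\bX_{\mathbf e}-\inf_{[0,\mathbf e]}\bX$
\cite[Theorem VI.5, Corollary VII.2]{Bertoin}. So $\bX_{\mathbf e}$ has a density
bounded by $\rho$, and for Borel $D\subset\R$
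\begin{equation}\label{eq:occ}
\int_0^{t_0}\bP(\bX_t\in D)\,dt\le\rho e^{t_0}\Leb(D).
\end{equation}

\item As there is no Gaussian part, the ascending ladder height process has no drift
\cite[Theorem VII.4]{Bertoin}. So the closed range of the running supremum is a.s.\
Lebesgue-null. By time reversal \cite[Lemma II.2]{Bertoin}, the same is true of
$\{\inf_{[t,u]}\bX:0\le t\le u\}$ for each fixed $u$.

\item The point $0$ is regular for itself if and only if $\bX$ has unbounded variation
\cite[Corollary VII.5]{Bertoin}. In either case $L$ is a finite additive functional
that grows only on the zero set of $\bX$. Moreover $\tau^0(\lambda)<\infty$ and
$\bX_{\tau^0(\lambda)}=0$ a.s.\ \cite[Chapter IV]{Bertoin}.

\item Write $\bE e^{i\theta\bX_t}=e^{-t\Psi(\theta)}$. Suppose that $0$ is regular for
itself and that $\int_\R|\theta|^\delta\,|1+\Psi(\theta)|^{-1}d\theta<\infty$ for some
$\delta\in(0,1)$. Then $\bX$ has a jointly continuous local time. This is the H\"older
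case of the Barlow--Hawkes criterion \cite[Theorem V.15]{Bertoin}, because the
hypothesis gives
$\int(1-\cos\theta x)\,\mathrm{Re}\frac1{1+\Psi(\theta)}\,d\theta=O(|x|^\delta)$. See
also \cite{GK,Barlow}.
\end{enumerate}

\subsection{The Pitman--Yor measure and Green's function}\label{sec:PY}

Let $\Q_x$ be the law of $\bY$ started from $x\in E$ and absorbed at its hitting time
$\zeta$ of $0$. Write $T_a$ for the hitting time of $a$. The Green's function formula
\cite[Section VII.3]{RY} says that, for Borel $H\ge0$,
\begin{equation}\label{eq:green}
\Q_x\Big(\int_0^\zeta H(f(u))\,du\Big)=\int s(x\wedge v)H(v)\,M(dv).
\end{equation}
In particular, by A1 and A2, the mean lifetime
\[
r(x):=\Q_x(\zeta)=\int s(x\wedge v)\,M(dv)
\]
is finite and continuous on $E$, with $r(0)=0$.

The excursion measure $\nu$ of \cite[Section 3]{PY} enters only through the following
property, valid for $a\in E\setminus\{0\}$:
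\begin{equation}\label{eq:PY}
\begin{gathered}
\nu(T_a<\infty)=1/s(a),\text{ and under }\nu(\,\cdot\mid T_a<\infty)\\
\text{the path }f(T_a+\cdot)\text{ has law }\Q_a\text{ and is independent of }f|_{[0,T_a]}.
\end{gathered}
\end{equation}
It has two immediate consequences. In bounded time, $\bN$ has only finitely many atoms
of amplitude at least $a$. Also, $\nu$ has the Markov property: for fixed $u>0$, on
$\{f(u)\ge a\}\subset\{T_a\le u\}$, the law of $f(u+\cdot)$ given $f|_{[0,u]}$ is
$\Q_{f(u)}$.

\section{Scaffolding and spindles}\label{sec:scaffold}

Assumption D is in force from now on. The letter $C$ denotes finite constants that
may change from line to line.

\subsection{Scale function, speed measure and lifetimes}

\begin{lemma}\label{lem:est}
For $0<a\le b$,
\[
m(a)\le Ca^{-1-\alpha},\qquad \frac a4\le r(a)\le Ca^{1-\eta},\qquad
\frac{r(a)+a}{s(a)}\le Ca^{-\alpha}.
\]
\end{lemma}

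\begin{proof}
By \eqref{eq:sm} and D2 we have $(v/x)^\alpha\le s'(v)/s'(x)\le(x/v)^\eta$ for
$0<v\le x\le b$. Integrating over $v\in(0,x)$ gives
\[
1-\eta\le\frac{xs'(x)}{s(x)}\le1+\alpha .
\]
Since $sm=s/(2xs')$, it follows that $1/4\le sm\le C$ on $(0,b]$. A second integration
gives
\[
(a/v)^{1+\alpha}\le s(a)/s(v)\le(a/v)^{1-\eta}\qquad\text{for }0<a\le v\le b.
\]
In particular $1/s(a)\le Ca^{-1-\alpha}$, which yields the bound on $m$. Splitting the
integral that defines $r(a)$ at $a$ and $b$, and using A2, we find
\[
\frac a4\le r(a)\le C\Big(a+\int_a^b\frac{s(a)}{s(v)}\,dv+s(a)\Big).
\]
Inserting $s(a)/s(v)\le(a/v)^{1-\eta}$ gives $r(a)\le Ca^{1-\eta}$. Dividing instead by
$s(a)$ and inserting $1/s(v)\le Cv^{-1-\alpha}$ gives the last claim.
\end{proof}

\begin{lemma}\label{lem:levy}
Condition \eqref{eq:levy} holds, and $\nu(\zeta)=M(E\setminus\{0\})$.
\end{lemma}

\begin{proof}
For Borel $F\ge0$, by \eqref{eq:PY}, the Markov property and \eqref{eq:green},
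\[
\nu\Big(\int_{T_a}^\zeta F(\zeta-u)\,du;\ T_a<\infty\Big)
=\int\frac{s(a\wedge x)}{s(a)}\,\Q_x(F(\zeta))\,M(dx).
\]
Monotone convergence as $a\downarrow0$ gives
$\nu(\int_0^\zeta F(u)\,du)=\int\Q_x(F(\zeta))\,M(dx)$. The choice $F=1$ proves the
second claim. The choice $F(u)=u\wedge1$ gives
$\nu(\zeta\wedge\zeta^2)\le2\int(r\wedge1)\,dM$. This is finite by A2 and because
$r(x)m(x)\le Cx^{-\alpha-\eta}$ on $(0,b]$.
\end{proof}

\subsection{Excursions of the scaffolding above a level}

For a crossing $t$ of a fixed level $y$, let $R_t=\inf\{u>t:\bX_u=y\}$. As there are no
negative jumps, $\bX>y$ on $[t,R_t)$ and $\bX$ does not jump at $R_t$. The intervals
$[t,R_t]$ of different crossings are therefore disjoint.

\begin{lemma}\label{lem:cross}
Fix $y\ge0$. Almost surely, every time $u$ with $\bX_u>y$ lies in $[t,R_t)$ for some
crossing $t$ of $y$.
\end{lemma}

\begin{proof}
Call a time $t>0$ \emph{bad} for a level $x$ if $\bX_{t-}\le x$ and $\bX>x$ on some
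interval $(t,t+\varepsilon)$, but $t$ is not a crossing of $x$. Then $x$ is either an
endpoint of a jump, or equal to $\inf_{[t,u]}\bX$ for some rational $u>t$. By (X3), the
set of levels that have a bad time is a.s.\ null. By Fubini's theorem, so is the
deterministic set $D$ of levels that have a bad time with positive probability. By the
Markov property, the probability that $y$ has a bad time after time $p$ is at most
$\bP(y-\bX_p\in D)$. This vanishes for almost every $p>0$ by \eqref{eq:occ}. Letting
$p\downarrow0$, we see that a.s.\ $y$ has no bad time.

Now suppose that $\bX_u>y$, and let $t=\sup\{v\le u:\bX_v\le y\}$. Then $t>0$ by (X1),
$\bX_{t-}\le y$, and $\bX>y$ on $(t,u+\varepsilon)$ for some $\varepsilon>0$. Since $t$
is not bad, it is a crossing, and $u\in[t,R_t)$.
\end{proof}

\section{Continuity and Markov property}\label{sec:main}

\subsection{Continuity of local time}

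This subsection is needed only for the statement about local time in Theorem
\ref{thm:exit}.

\begin{proposition}\label{prop:lt}
If B3 holds, then $\nu(\zeta)=\infty$ and $\bX$ has a jointly continuous local time.
\end{proposition}

\begin{proof}
By \eqref{eq:sm} and B3 we have $s'(x)\le Cx^{\alpha^-}$ on $(0,b]$. So $m=1/(2xs')$ is
not integrable at $0$, and $\nu(\zeta)=\infty$ by Lemma \ref{lem:levy}. Thus $\bX$ has
unbounded variation. Let $\theta\ge8/b$ and $a=8/\theta$. Using $x-\sin x\ge(x-1)^+$ for
$x\ge0$, then \eqref{eq:PY}, and then $r(a)\ge a/4$, we obtain
\[
\mathrm{Im}\,\Psi(\theta)=\nu(\theta\zeta-\sin\theta\zeta)
\ge\frac{\Q_a((\theta\zeta-1)^+)}{s(a)}\ge\frac{\theta r(a)-1}{s(a)}
\ge\frac1{s(a)}\ge\frac{\theta^{1+\alpha^-}}{C}.
\]
As $\mathrm{Im}\,\Psi$ is odd and $|1+\Psi|\ge1$, (X5) applies with any
$\delta\in(0,\alpha^-)$.
\end{proof}

\subsection{Continuity of the skewer process}

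The next proposition is the main estimate. The case $h=g$ gives continuity, and the
case $h=r$ will give the strong Markov property.

\begin{proposition}\label{prop:unif}
Let $h=g$ or $h=r$. Almost surely, for every $t_0<\infty$,
\[
\lim_{\varepsilon\downarrow0}\ \sup_{y\in\R}\ \sum_{t\le t_0:\,A(f_t)<\varepsilon}h(w_t(y))=0.
\]
\end{proposition}

\begin{proof}
It is enough to fix an integer $t_0$. Let $a=2^{-k}\le b$ and let $J$ be a closed
interval of length $a$. Say that an atom $t$ is \emph{counted} if $T_a(f_t)<\infty$ and
$\bX_{t-}+[T_a(f_t),\zeta(f_t)]$ meets $J$. Let $K(J)$ be the number of counted atoms up
to time $t_0$. Note that every atom with $w_t(y)\ge a$ for some $y\in J$ is counted.

For a given spindle $f$ with $T_a<\infty$, the positions $\bX_{t-}$ that make it counted
form an interval of length $\zeta-T_a+a$. By the compensation formula, \eqref{eq:occ},
\eqref{eq:PY} and Lemma \ref{lem:est},
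\[
\bE K(J)\le\rho e^{t_0}\,\nu(\zeta-T_a+a;\ T_a<\infty)
=\rho e^{t_0}\,\frac{r(a)+a}{s(a)}\le C2^{k\alpha}.
\]
With this $C$, let $n=\lceil2C2^{k\alpha}\rceil$. Then $\bP(K(J)\ge n)\le1/2$, whatever
the position of $J$. Restarting $\bN$ at a stopping time only translates $J$. So the
strong Markov property at the times of the $n$th, $2n$th, \dots\ counted atoms gives
\[
\bP(K(J)\ge jn)\le2^{-j},\qquad j\ge1.
\]
Take $j=2k$ and cover $[-k,k]$ by $2k2^k$ intervals $J$. The probability that
$K(J)\ge2kn$ for one of them is at most $2k2^{-k}$, which is summable in $k$. Since $\bX$
is bounded on $[0,t_0]$, the Borel--Cantelli lemma shows that a.s., for all large $k$,
\[
\sup_{y\in\R}\#\{t\le t_0:w_t(y)\ge2^{-k}\}\le Ck2^{k\alpha}.
\]
By D3 and Lemma \ref{lem:est}, $h(x)=O(x^p)$ for some $p>\alpha$. We group the widths
into the classes $[2^{-k},2^{-k+1})$. For $\varepsilon\le2^{-l}$ and $l$ large, the
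supremum in the statement is then at most $C\sum_{k>l}k2^{-k(p-\alpha)}$, which tends to
$0$ as $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For each $\varepsilon>0$, only finitely many atoms $t\le T$ have $A(f_t)\ge\varepsilon$,
and each function $g\circ w_t$ is continuous. By Proposition \ref{prop:unif}, the map
$y\mapsto(g(w_t(y)))_{t\le T}$ is therefore a uniform limit of continuous maps into
$\ell^1$. The claim follows from \eqref{eq:l1}.
\end{proof}

\subsection{Evolution from a fixed interval partition}

Let $x\in E$, and let $f\sim\Q_x$ have lifetime $\zeta$ and be independent of $\bN$. For
$z\ge0$, let $\Gamma^z$ be the partition made of a first block of length $g(f(z))$,
omitted if this is zero, followed by $\skewer(z-\zeta,R(\zeta))$. We call
$\Gamma=(\Gamma^z,z\ge0)$ a \emph{clade} started from $x$, and write $P_x$ for its law.
It is continuous by Theorem \ref{thm:main}(i), and it is identically empty if $x=0$.

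The process $(\zeta+\bX_{t\wedge R(\zeta)},t\ge0)$ is a non-negative martingale with mean
$r(x)$, and the clade is empty at all levels above its supremum. The maximal inequality
gives
\begin{equation}\label{eq:surv}
P_x(\Gamma^{z'}\ne\emptyset\text{ for some }z'\ge z)\le r(x)/z,\qquad z>0.
\end{equation}

\begin{definition}[Transition kernel]\label{def:kernel}
Let $\mathcal J\subset\IH$ be the Borel set of partitions $\gamma=[g(x_i)]_{i\in I}$ with
$x_i\in E$ and $\sum_ir(x_i)<\infty$. For such $\gamma$, take independent clades
$\Gamma_i\sim P_{x_i}$. For each $z>0$, concatenate the partitions $\Gamma_i^z$ in the
order of $I$. We write $\mathbb P_\gamma$ for the law of the resulting process on
$C((0,\infty),\IH)$.
\end{definition}

By \eqref{eq:surv} and the Borel--Cantelli lemma, only finitely many clades reach any
positive level, so this process is indeed well defined and continuous. By Proposition
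\ref{prop:unif}, a.s.\ all skewers lie in $\mathcal J$.

\begin{lemma}[Continuity in the initial state]\label{lem:feller}
Let $\gamma_n=[g(x_i^n)]_{i\in I}\in\mathcal J$ for $1\le n\le\infty$. Suppose that
$x_i^n\to x_i^\infty$ for each $i$, and that for each $\varepsilon>0$ there is a finite
$I_0\subset I$ with $\sum_{i\notin I_0}r(x_i^n)\le\varepsilon$ for all $n\le\infty$. Then
the finite-dimensional distributions of $\mathbb P_{\gamma_n}$ converge weakly to those
of $\mathbb P_{\gamma_\infty}$.
\end{lemma}

\begin{proof}
Consider first a single index, with $x^n\to x^\infty$ in $E$. Let $f$ have law
$\Q_{\bar x}$, where $\bar x=\max_{n\le\infty}x^n$. Then $f_n=f(T_{x^n}+\cdot)$ has law
$\Q_{x^n}$. Its lifetime $\zeta_n=\zeta(f)-T_{x^n}$ is an increasing function of $x^n$, so
\[
\bE|T_{x^n}-T_{x^\infty}|=\bE|\zeta_n-\zeta_\infty|=|r(x^n)-r(x^\infty)|\to0.
\]
Build the clades from the paths $f_n$ and one independent copy of $\bN$, and fix $z>0$.
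Then $f_n(z)\to f_\infty(z)$ in probability, and $R(\zeta_n)\to R(\zeta_\infty)$ in
probability by (X1). There is no atom at time $R(\zeta_\infty)$. So along any subsequence
on which these limits and $\zeta_n\to\zeta_\infty$ hold a.s., we have for every atom $t$
\[
g(w_t(z-\zeta_n))\,\mathbf 1\{t\le R(\zeta_n)\}\longrightarrow
g(w_t(z-\zeta_\infty))\,\mathbf 1\{t\le R(\zeta_\infty)\}.
\]
By Proposition \ref{prop:unif}, this convergence holds in $\ell^1$. Hence the block
lengths of the clade at level $z$ converge in $\ell^1$, in probability.

Now use this coupling independently for every $i\in I$. By \eqref{eq:l1}, the
concatenation over $I_0$ converges in probability at each level $z>0$. By
\eqref{eq:surv}, it differs from the full concatenation at level $z$ with probability at
most $\varepsilon/z$, for every $n\le\infty$. Since $\varepsilon$ is arbitrary, the full
concatenations converge in probability at each level.
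\end{proof}

The lemma also shows that $\gamma\mapsto\mathbb P_\gamma$ is measurable. Indeed, the
finite-dimensional distributions are continuous functions of a finite list of block
lengths, and in general they are the limits of those obtained by keeping only the $n$
longest blocks.

\subsection{Simple Markov property}

From now on $T=\tau^0(\lambda)$ and $\beta^y=\skewer(y,T)$. Since $\bX_T=0$, an atom at
time $T$ would have zero width at all levels $y\ge0$. Therefore
\begin{equation}\label{eq:kept}
\beta^y=[\,g(w_t(y))\,]_{t:\,L_t\le\lambda},\qquad y\ge0.
\end{equation}

\begin{proposition}\label{prop:markov}
For fixed $y\ge0$, the conditional law of $(\beta^{y+z},z>0)$ given
$(\beta^v,0\le v\le y)$ is $\mathbb P_{\beta^y}$.
\end{proposition}

\begin{proof}
We label all crossings of level $y$ by pairs $i=(k,j)$ of positive integers. Let $t_i$ be
the $j$th crossing whose width lies in $B_k=[1/k,1/(k-1))$, where $1/0=\infty$. This is a
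stopping time. Set
\[
x_i=w_{t_i}(y),\qquad\Gamma_i^z=[\,g(w_u(y+z))\,]_{t_i\le u\le R_{t_i}},\quad z\ge0.
\]
If $t_i=\infty$, set $x_i=0$ and $\Gamma_i\equiv\emptyset$.

An atom $u$ with $w_u(y+z)>0$ has $\bX_u>y$. By Lemma \ref{lem:cross} it lies in exactly
one interval $[t_i,R_{t_i})$, and $L$ is constant on that interval. So by
\eqref{eq:kept}, a.s.\ for all $z\ge0$, the partition $\beta^{y+z}$ is the concatenation
of those $\Gamma_i^z$ for which $L_{t_i}\le\lambda$, in the order of the $t_i$.

Let $\mathcal G$ be generated by $(\beta^v,0\le v\le y)$, the widths $x_i$, and the events
$\{t_i<t_{i'}\}$ and $\{L_{t_i}\le\lambda\}$. It remains to show that, given $\mathcal G$,
the $\Gamma_i$ are independent with laws $P_{x_i}$. It is enough to prove, for each single
$i$, that
\begin{equation}\label{eq:one}
\text{the conditional law of $\Gamma_i$ given $\mathcal G$ and $(\Gamma_{i'},i'\ne i)$ is $P_{x_i}$.}
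\end{equation}
Indeed, in $\bE(\prod_i\phi_i(\Gamma_i)\mid\mathcal G)$, for finitely many bounded
measurable $\phi_i$, we may then replace the factors one at a time by the
$\mathcal G$-measurable variables $P_{x_i}(\phi_i)$.

Fix $i=(k,j)$. We work on the $\mathcal G$-measurable event $\{t_i<\infty\}$, since
\eqref{eq:one} is trivial elsewhere. Write $t=t_i$ and $R=R_t$. Cut $f_t$ at age
$y-\bX_{t-}$ into a lower part $\check f$ and an upper part
$\hat f=f_t(y-\bX_{t-}+\cdot)$. This splits $\bN$ into three pieces:
\begin{enumerate}[(a)]
\item the time $t$, the restriction of $\bN$ to $(0,t)$, and $\check f$;
\item the path $\hat f$, and the restriction of $\bN$ to $(t,R]$, shifted back by $t$;
\item the restriction of $\bN$ to $(R,\infty)$, shifted back by $R$.
\end{enumerate}

\emph{The law of the middle piece.} An atom $(u,f)$ is the one at time $t_i$ if and only
if exactly $j-1$ earlier atoms have width in $B_k$, and $f(y-\bX_{u-})\in B_k$. The first
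condition is predictable, and the second concerns only the lower part of $f$. In the
compensation formula the age $y-\bX_{u-}$ is held fixed while $f$ is integrated against
$\nu$, so the Markov property of $\nu$ applies at that age. It follows that $\hat f$ has
law $\Q_{x_i}$ given (a).

By the strong Markov property, the measure $\bN$ shifted by $t$ is a copy of $\bN$ that is
independent of (a) and $\hat f$. Since $\zeta(\hat f)=\bX_t-y$, its scaffolding first hits
$-\zeta(\hat f)$ at time $R-t$. Hence $\Gamma_i$ is the clade built from $\hat f$ and this
copy, and it has law $P_{x_i}$ given (a). By the strong Markov property at $R$, the piece
(c) is independent of (a) and (b). So $\Gamma_i$ has law $P_{x_i}$ given (a) and (c).

\emph{The outer pieces determine the rest.} As $\bX_R=y$, the pieces (a) and (c) determine
the order of the atoms outside $[t,R]$ and their widths at all levels. They also determine
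the value of $L$ at these atoms and at $t$. This is because $L$ is additive and $L_R-L_t$
is deterministic: it equals $1$ if $y=0$ and $\bX$ has bounded variation, and $0$
otherwise. The widths of the atom $t$ at levels up to $y$ are given by (a), and the atoms
in $(t,R]$ have zero width at these levels. Finally, every other interval
$[t_{i'},R_{t_{i'}}]$ is disjoint from $[t,R]$. Thus the labels of the crossings, the
generators of $\mathcal G$ and all $\Gamma_{i'}$, $i'\ne i$, are measurable functions of
(a) and (c). This proves \eqref{eq:one}.
\end{proof}

\subsection{Strong Markov property and proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $S$ be a stopping time, and let $G\in\mathcal F^S$ with $G\subset\{S<\infty\}$. Put
$S_n=2^{-n}(\lfloor2^nS\rfloor+1)$. Let $\Phi(\Gamma)$ be a bounded continuous function of
$(\Gamma^{z_1},\dots,\Gamma^{z_l})$, where $z_1,\dots,z_l>0$. For each $y$, the event
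$G\cap\{S_n=y\}$ belongs to the completion of $\sigma(\beta^v,v\le y)$. Summing Proposition
\ref{prop:markov} over the countably many values of $S_n$ gives
\[
\bE\big(\Phi(\beta^{S_n+\cdot});\,G\big)=\bE\big(\mathbb P_{\beta^{S_n}}(\Phi);\,G\big).
\]
On the left, $\Phi(\beta^{S_n+\cdot})\to\Phi(\beta^{S+\cdot})$ by part (i). On the right, we
apply Lemma \ref{lem:feller} for almost every outcome in $G$. We take $I$ to be the set of
atoms $t\le T$, with $x_t^n=w_t(S_n)$ and $x_t^\infty=w_t(S)$. The widths converge because
spindles are continuous, and the tail condition is Proposition \ref{prop:unif} with $h=r$.
Hence $\mathbb P_{\beta^{S_n}}(\Phi)\to\mathbb P_{\beta^S}(\Phi)$ a.s.\ on $G$. Bounded
convergence gives the displayed identity with $S$ in place of $S_n$. The functions $\Phi$
determine laws on $C((0,\infty),\IH)$, so the proof is complete.
\end{proof}

We needed continuity of the kernel only along the path of the process, and not on the
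whole state space. This is why B5 plays no role.

\begin{proof}[Proof of Theorem \ref{thm:exit}]
Take $\alpha=\alpha^+$, any $\eta\in(0,1-\alpha)$, and any $q\in(\alpha^+,q_0)$. As
$g(0)=0$, condition B4 gives $g(x)=O(x^q)$, so Assumption D holds. Lemma \ref{lem:levy} and
Proposition \ref{prop:lt} give B1 and the joint continuity of local time. The rest is
Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Take $\eta=\eta^+$, any $\alpha\in(0,1-\eta)$, and $q=1-\eta^->\alpha$. Since $g$ is
increasing, C3 gives, for small $v$,
\[
\frac{g(v^{1/q})}{2v}\le\int_v^{2v}\frac{g(u^{1/q})}{u^2}\,du\le C.
\]
So $g(x)=O(x^q)$ and Assumption D holds. By \eqref{eq:sm} and C2 we have
$m(x)\le Cx^{\eta^--1}$ on $(0,b]$. Hence $\nu(\zeta)<\infty$ by Lemma \ref{lem:levy} and
A2, and $\bX$ has bounded variation. Its $n$th return to $0$ occurs at time $\tau^0(n-1)$,
and Theorem \ref{thm:main} applies.
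\end{proof}

\end{document}
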